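\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dGV}{\delta^{(\mathrm{GV})}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\xor}{\textsc{xor}}
\renewcommand{\Pr}{\mathbb P}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Two rounds suffice: binary codes and their duals\\ on the GV bound at every rate with fewer than $5n$ gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Brehm and Resch constructed binary codes of rate $1/2$ that, together with their duals, are encodable in linear time and come within $\eps$ of the Gilbert--Varshamov (GV) bound. Their encoder runs $m$ rounds, each consisting of a permuted accumulation and a permuted discrete derivative. They asked how $m$ depends on $\eps$.

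We show that $m=2$ suffices even for $\eps=0$, and that this holds at every rate. One round never gives both codes linear distance, so the number of rounds is optimal. At rate $R$ one of the two encoders has fewer than $4n$ \xor{} gates and the other fewer than $(4+|1-2R|)n$. As an application, we obtain \emph{self-dual} codes on the GV bound whose encoders have fewer than $30n$ gates.

Earlier analyses show that the derivative steps do not hurt the distance. We use the fact that they help: one round maps a vector of nearly balanced weight to any given vector of linear weight with probability $O(2^{-n})$. The proof uses no numerical optimization.
\end{abstract}

\section{Introduction}

A binary linear code is a subspace $\cC\le\F_2^n$. Its \emph{rate} is $R=\dim(\cC)/n$, and its \emph{distance} $\delta(\cC)$ is the smallest fraction of ones in a nonzero codeword. The standard benchmark for the tradeoff between the two is the one met by a uniformly random code. Throughout, $h(x)=-x\ln x-(1-x)\ln(1-x)$ denotes entropy in nats.

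\begin{definition}[GV bound]
For $R\in(0,1)$, let $\dGV(R)$ be the number $\delta\in(0,1/2)$ with $h(\delta)=(1-R)\ln2$. A code $\cC$ of rate $R$ is \emph{on the GV bound} if $\delta(\cC)\ge\dGV(R)$.
\end{definition}

Some cryptographic protocols encode with both a code $\cC$ and its dual $\cC^\perp$, and need both to have large distance. This led Brehm and Resch~\cite{BR} to study \emph{fast good codes with fast good duals}, where fast means encodable by a linear-size circuit of fan-in 2. For each $\eps>0$ they found such a pair of rate $1/2$ with both distances at least $\dGV(1/2)-\eps$. The encoders have $2m(n-1)$ gates, where $m=m(\eps)$ is the number of rounds. Their proof gives no explicit bound on $m(\eps)$, and they left the behaviour of this function open.

In this work we ask for more:
\begin{itemize}
\item both codes should be on the GV bound, with no loss of $\eps$;
\item the rate should be arbitrary;
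\item the number of gates per output bit should be a small absolute constant.
\end{itemize}

\subsection{Our results}

All three demands can be met at once.

\begin{theorem}\label{thm:informal}
Let $\rho>0$ and let $n$ be large enough. For every integer $k\in[\rho n,(1-\rho)n]$ there is a code $\cC\le\F_2^n$ of dimension $k$ such that:
\begin{itemize}
\item $\delta(\cC)>\dGV(k/n)$ and $\delta(\cC^\perp)>\dGV(1-k/n)$;
\item the code of smaller dimension is encodable with $4(n-1)$ \xor{} gates, and the other with $4(n-1)+|n-2k|$ \xor{} gates.
\end{itemize}
\end{theorem}

At rate $1/2$ our codes are exactly those of~\cite{BR} with $m=2$. Each encoder then has four layers, each an accumulation or a derivative. With three or fewer layers, one of the two codes has distance $o(1)$ for every choice of permutations (Proposition~\ref{prop:optimal}). So the least number of rounds for which a suitable pair exists is $m(\eps)=2$, for all $0\le\eps<\dGV(1/2)$.

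The construction is randomized. It succeeds with probability at least $0.4$. The probability is $1-n^{-\Omega(1)}$ if one of the rates is at most $1/3$, or if a third round is added (Theorem~\ref{thm:main}). Parallel prefix circuits~\cite{LF} reduce the depth to $O(\log n)$ at the price of $2n$ more gates.

At rate $1/2$ one can also ask that the two codes coincide. We deduce that this costs only a constant factor.

\begin{theorem}\label{thm:selfdual}
For every large enough even $n$ there is a code $\cC=\cC^\perp\le\F_2^n$ with $\delta(\cC)>\dGV(1/2)$ that is encodable with fewer than $30n$ \xor{} gates.
\end{theorem}

We prove Theorem~\ref{thm:informal} by bounding the expected number of low-weight codewords. A vector whose weight is near $n/2$ before an accumulation looks uniformly random, up to a constant factor, after the next derivative. Such vectors therefore contribute about as much as they would in a random code. This effect is lost when one compares with a code that has no derivative steps, as earlier analyses do.

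For the other vectors we compare two exponents: the number of vectors of a given weight after round one, and the probability that round two sends such a vector below the GV bound. We bound the first by a straight line, which the MacWilliams identity transfers to the dual. We show that the second has a unimodal derivative. It is then enough to compare them at two or three points.

\subsection{Related work}

Repeat-accumulate codes are due to Divsalar, Jin and McEliece~\cite{DJM}, and their iterated version to Pfister and Siegel~\cite{PS}. The distance of the iterated codes tends to the GV bound as the number of accumulators grows~\cite{KZKC,RF}. From this literature we take the first-moment method and the separate treatment of vectors of polylogarithmic weight.

The closest work is~\cite{BR}, which analyzes the alternation of accumulations and derivatives and credits the construction to Couteau. Based on numerical evaluation, it reports a gap of $10^{-4}$ with $8(n-1)$ gates; the size quoted for the same construction in~\cite{BIR} is $12n$. Zhang~\cite{Zhang} extended the analysis to outer parity codes, which we also use, and obtained quantum CSS codes. There too the GV bound is reached only in the limit of many rounds.

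A second approach starts from Spielman's codes~\cite{Spi} and the hash functions of Ishai, Kushilevitz, Ostrovsky and Sahai~\cite{IKOS}. Druk and Ishai~\cite{DI} used it to build fast codes matching the distance of random codes. Brehm, Ishai and Resch~\cite{BIR} showed that it also gives fast good duals, at all rates and over all finite fields. Their codes have systematic encoders and negligible failure probability, which ours do not. Their circuits, however, have unspecified constants that they describe as much bigger than those of~\cite{BR}. To our knowledge, Theorem~\ref{thm:informal} gives the smallest known encoders for a dual pair on the GV bound.

Hsu and Anastasopoulos~\cite{HA} showed that sparse-graph codes of bounded degree can reach the GV bound, and Kasai~\cite{Kas} obtained quantum codes of this kind. These results bound the size of a graphical model, which is not the same as the size of an encoder. Self-dual codes meeting the GV bound are classical~\cite{MST}, but we know of no earlier ones with linear-size encoders. Ostrovsky~\cite{Ost} uses prefix sums to turn a good code with a good dual into a self-dual code, losing a factor $4$ in relative distance.

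\subsection{Future directions}

Our lower bound on the number of layers concerns this family of encoders only. We do not determine the least size of an arbitrary circuit encoding a code on the GV bound. Our analysis is also asymptotic and specific to $\F_2$. It would be useful to have versions for concrete block lengths and for larger fields, and to lower the constant in Theorem~\ref{thm:selfdual}.

\subsection{Organization}

Section~\ref{sec:prelims} defines the codes. Section~\ref{sec:strategy} reduces Theorem~\ref{thm:informal} to two estimates, which we prove in Sections~\ref{sec:heavy} and~\ref{sec:light}. Section~\ref{sec:selfdual} treats self-dual codes. Elementary calculations are collected in Appendix~\ref{sec:deferred}.

\section{Preliminaries}\label{sec:prelims}

The letters $a,b,c,w$ denote absolute weights, and $\alpha,\beta,\gamma$ denote relative weights. We write
\[
\bar c=\min\{c,n-c\},\qquad \langle a\rangle=2\lfloor a/2\rfloor/n,\qquad \nu(w)=2^{-n}\binom nw .
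\]
We fix $\rho>0$ and the number of rounds $m$. Implied constants may depend on both, and $n$ is always large. We write $X\lesssim Y$ for $X\le n^{O(1)}Y$, and $\negl(n)$ for $n^{-\omega(1)}$. The notation $\tilde O$ hides powers of $\ln n$, and $\KL$ is binary relative entropy.

\subsection{Accumulations and derivatives}

The \emph{accumulator} $A$ and the \emph{discrete derivative} $D=A^{-1}$ act on $\F_2^n$ by
\[
(Ax)_i=x_1+\dots+x_i,\qquad (Dx)_i=x_{i-1}+x_i\quad(x_0=0).
\]
Each takes $n-1$ gates. A \emph{layer} is a coordinate permutation followed by $A$ or $D$. Unless stated otherwise, the permutations are uniform and independent.

For $a,c\ge1$, the number of vectors $x$ of weight $a$ for which $Ax$ has weight $c$ is~\cite{DJM}
\[
N(a,c)=\binom{c-1}{\lceil a/2\rceil-1}\binom{n-c}{\lfloor a/2\rfloor}.
\]
The weight of a nonzero vector passing through the layers is thus a Markov chain, with transition probabilities $p_A(a,c)=N(a,c)/\binom na$ and $p_D(c,a)=N(a,c)/\binom nc$. Both preserve the measure $\nu$. Layers are bijections, so for any set $T\subseteq\F_2^n$,
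\begin{equation}\label{eq:sphere}
\Pr[\text{one or more layers map a given vector of weight $a$ into }T]\le |T|\Big/\binom na .
\end{equation}

It is convenient to describe a relative weight $\beta$ by its \emph{bias} $u=|1-2\beta|$. For $0\le u\le1-\alpha$, put
\[
I(u)=\ln2-h(\beta)=\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)},\qquad J(u,\alpha)=(1-\alpha)\,I\Big(\frac u{1-\alpha}\Big).
\]
Since $I$ is the Legendre transform of $\ln\cosh$,
\begin{equation}\label{eq:legendre}
J(u,\alpha)=\sup_{\lambda\ge0}\{\lambda u-(1-\alpha)\ln\cosh\lambda\}.
\end{equation}
For $u<1-\alpha$ the optimal $\lambda$ satisfies $\tanh\lambda=u/(1-\alpha)$, and then $\partial_uJ=\lambda$ and $\partial_\alpha J=\ln\cosh\lambda$. The exponents of the two layers are
\[
f_A(\alpha,\beta)=I(u)-J(u,\alpha),\qquad f_D(\beta,\alpha)=f_A(\alpha,\beta)+h(\alpha)-h(\beta).
\]
The following facts are proved in Appendix~\ref{sec:deferred}.

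\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $N(a,c)>0$, then $p_A(a,c)\lesssim e^{nf_A(\langle a\rangle,c/n)}$ and $p_D(c,a)\lesssim e^{nf_D(c/n,\langle a\rangle)}$.
\item For odd $a$, $N(a,c)=N(a,n+1-c)$. For even $a$, $N(a,c)=\frac{n-c}{c}N(a,n-c)$.
\item $p_A(a,\cdot)$ is the law of the $\lceil a/2\rceil$-th smallest element of a uniform $a$-subset of $[n]$.
\item $f_A(\alpha,\beta)\le0$, with equality exactly when $\alpha=0$ or $\beta=1/2$. It is nondecreasing in $\beta$ for $\beta\le1/2$.
\item $f_D(\beta,\alpha)\le0$, with equality exactly when $\alpha=2\beta(1-\beta)$. It is concave in $\alpha$.
\item $f_A(\alpha,\beta)+I(u)\le(1-2\alpha)u^2$.
\end{enumerate}
\end{lemma}

An $A$-layer followed by a $D$-layer has transition probabilities
\begin{equation}\label{eq:pAD}
p_{AD}(a,b)=\nu(b)\sum_c\frac{p_A(a,c)\,p_A(b,c)}{\nu(c)} .
\end{equation}
Parts 1 and 6 give $p_A(a,c)\lesssim\nu(c)$ for $a\ge n/2$. Hence
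\begin{equation}\label{eq:large}
p_{AD}(a,b)\lesssim\nu(b)\qquad\text{if }\max\{a,b\}\ge n/2 .
\end{equation}

\subsection{Our codes}

By exchanging a code with its dual, we may assume $\rho n\le k\le n/2$. Put $R=k/n$. Partition $[n]$ into $k$ blocks whose lengths $r_1,\dots,r_k$ are all $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. Let $F$ be the matrix that repeats the $i$-th message bit across the $i$-th block. Its image is dual to the code of vectors with even weight in every block. That code has an encoder $F'$ which acts on a block of length $r$ by
\[
(x_1,\dots,x_{r-1})\mapsto(x_1,\,x_1+x_2,\,\dots,\,x_{r-2}+x_{r-1},\,x_{r-1}).
\]
So $F$ needs no gates and $F'$ needs $n-2k$. We call their images the \emph{outer codes}.

For random permutation matrices $M_1,\dots,M_{2m}$, set
\begin{align*}
G&=(DM_{2m}AM_{2m-1})\cdots(DM_2AM_1)\,F,\\
H&=(A^\top M_{2m}D^\top M_{2m-1})\cdots(A^\top M_2D^\top M_1)\,F'.
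\end{align*}
Each bracket is a \emph{round}. As in~\cite{BR}, the factors cancel to give $H^\top G=F'^\top F=0$. Both matrices have full rank, so they generate dual codes $\cC$ and $\cC^\perp$. Transposing $A$ or $D$ amounts to conjugating by the reversal of coordinates, which the random permutations absorb. For the analysis of weights, the layers of $\cC$ are therefore $A,D,A,D,\dots$ in order of application, and those of $\cC^\perp$ are $D,A,D,A,\dots$.

We often treat the two codes together. For the code under discussion, let $k'\in\{k,n-k\}$ be its dimension, and define
\[
\delta=\dGV(k'/n),\qquad z=e^{h(\delta)}-1,\qquad \kappa=-\ln z,\qquad \alpha_*=\frac z{1+z}.
\]
Then $2^{k'-n}=e^{-nh(\delta)}$ and $\kappa\alpha_*=h(\alpha_*)-h(\delta)$. Let $\delta_0=\dGV(1/2)=0.11002\ldots$. For $\cC$ we have $\delta\ge\delta_0$ and $z=2^{1-R}-1$. For $\cC^\perp$ we have $\delta\le\delta_0$ and $z=2^R-1$. In both cases $\delta$ lies in a compact subset of $(0,1/2)$ that depends only on $\rho$.

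\section{Proof strategy}\label{sec:strategy}

Theorem~\ref{thm:informal} follows from the case $m=2$ of the next statement.

\begin{theorem}\label{thm:main}
Fix $\rho>0$ and $m\ge2$. Let $n$ be large and $\rho\le R=k/n\le1/2$. The probability that both $\delta(\cC)>\dGV(R)$ and $\delta(\cC^\perp)>\dGV(1-R)$ is at least
\[
\begin{cases}
0.4&\text{if }m=2,\\
1-O(n^{-1/2})&\text{if }m=2\text{ and }R\le1/3,\\
1-O(n^{-1/3})&\text{if }m\ge3.
\end{cases}
\]
The encoders of $\cC$ and $\cC^\perp$ have $2m(n-1)$ and $2m(n-1)+n-2k$ \xor{} gates, respectively.
\end{theorem}

Let $L=\lceil\ln^2n\rceil$ and $\Lambda=L^2$. Call a nonzero message \emph{light} if its weight $c$ just after the first accumulation satisfies $\bar c\le\Lambda$, and \emph{heavy} otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The gate counts follow from the construction. For either code, Markov's inequality bounds the probability of distance at most $\delta$ by
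\[
\underbrace{\E\,\#\{\text{light messages of final weight}\le\delta n\}}_{(*)}
+\underbrace{\E\,\#\{\text{heavy messages of final weight}\le\delta n\}}_{(**)} .
\]
By Theorem~\ref{thm:heavy} and Stirling's formula,
\begin{equation}\label{eq:volume}
(**)\le O(1)\,e^{-nh(\delta)}\sum_{w\le\delta n}\binom nw+\negl(n)=O(n^{-1/2}).
\end{equation}
For $\cC^\perp$, Theorem~\ref{thm:lightdual} gives $(*)=\tilde O(1/n)$. For $\cC$, Theorem~\ref{thm:light} bounds $(*)$ by $0.59$, $\tilde O(1/n)$ and $O(n^{-1/3})$ in the three cases. A union bound over the two codes finishes the proof.
\end{proof}

Before proving these estimates, we show that no layer can be removed. The argument is of the pigeonhole type used for turbo-like codes in~\cite{BMS}.

\begin{proposition}\label{prop:optimal}
Apply at most three layers to $F$, with any permutations and any choice of $A$ or $D$ in each. Then the resulting code or its dual has distance $n^{-\Omega(1)}$.
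\end{proposition}

\begin{proof}
Dualizing exchanges the two types of layer, so one of the two encoders has at most one accumulation. Its outer code has $k$ nonzero words of weight at most $\lceil n/k\rceil$, and a derivative at most doubles weight. If there is no accumulation, we are done.

Otherwise, $k$ distinct vectors of weight at most $t=4\lceil n/k\rceil$ enter the accumulator. Split $[n]$ into $q=\lfloor k^{1/t}\rfloor-2$ nearly equal intervals. Since $(q+1)^t<k$, two of these vectors have the same number of ones in every interval. Their sum is nonzero, has even weight in every interval, and meets at most $t$ intervals. Its accumulation has weight at most $t\lceil n/q\rceil$, and the remaining layers multiply this by at most $4$.
\end{proof}

\section{Bounding $(**)$: heavy messages}\label{sec:heavy}

We first bound the weight distribution after one round. We then study the cost of reaching weight $\delta n$ in the second round, and show that this cost outweighs the number of vectors at all weights away from $n/2$. Finally we treat weights near $n/2$ and combine the estimates.

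\subsection{Bounding the spectral shape after one round}

Call the code under discussion \emph{exceptional} if it is $\cC$ and $\delta\le0.18$. In that case $R>1/4$ and $\alpha_*>0.29$, and we put
\[
\mu=4R-1,\qquad \kappa_0=0.384+0.35\mu .
\]
For $\alpha\in[0,1/2]$ define
\[
S(\alpha)=\begin{cases}
\kappa_0\alpha&\text{if the code is exceptional and }\alpha\le0.1,\\
\kappa\alpha&\text{for all other }\alpha\le\alpha_*,\\
h(\alpha)-h(\delta)&\text{if }\alpha\ge\alpha_* .
\end{cases}
\]
Let $W(a)$ be the expected number of nonzero messages of weight $a$ after one round.

\begin{theorem}\label{thm:first}
Let $\alpha=\langle a\rangle$ for $\cC$, and $\alpha=\bar a/n$ for $\cC^\perp$. If $\alpha\le1/2$, then $W(a)\lesssim e^{nS(\alpha)}$.
\end{theorem}

The proof uses an inequality in one variable. Put $\ell_r(\lambda)=\frac1r\ln(1+\cosh^r\lambda)$ and $z_r=2^{1-1/r}-1$. A \emph{split} of $s\ge0$ is a pair $\lambda_0,\lambda_1\ge0$ with $\lambda_0+\lambda_1=3s$. It \emph{satisfies $P(r,y)$} if
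\[
\ell_r(\lambda_0)+\ln(y+\cosh\lambda_1)\le\ln(2\cosh^3s).
\]
The following lemma is proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:split}
Let $s\ge0$.
\begin{enumerate}
\item The split $(s,2s)$ satisfies $P(r,z_r)$ for every $r\ge4$.
\item Some split satisfies both $P(2,z_2)$ and $P(4,z_4)$, and in addition either satisfies $P(2,0.48)$ or has $\cosh\lambda_1\le2.05$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We start with $\cC$. Let $V(b)$ be the number of outer codewords of weight $b$, so that
\[
W(a)=\sum_{b\ge2}\sum_cV(b)\,p_A(b,c)\,p_D(c,a).
\]
Fix a nonzero term; it has $1\le c<n$. Write the bias of $c/n$ as $u=\tanh s$, so $s=O(\ln n)$. Let $(\lambda_0,\lambda_1)$ be a split of $s$. Counting outer codewords by their zeros gives
\[
V(b)\cosh^{n-b}\lambda_0\le\prod_i(1+\cosh^{r_i}\lambda_0)=e^{n\ell(\lambda_0)},\qquad\text{where }\ell=\sum_i\frac{r_i}n\,\ell_{r_i}.
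\]
The two layers contribute the exponent $h(\alpha)-\ln2+3I(u)-J(u,\langle b\rangle)-J(u,\alpha)$. We substitute $I(u)=su-\ln\cosh s$ and apply \eqref{eq:legendre} to the two $J$-terms, with $\lambda_0$ and $\lambda_1$ respectively. The terms linear in $u$ cancel, and so does the dependence on $b$, up to a factor $\cosh\lambda_0\le n^{O(1)}$. The chosen term is therefore $\lesssim e^{nE}$, where
\[
E=\ell(\lambda_0)+h(\alpha)+(1-\alpha)\ln\cosh\lambda_1-\ln(2\cosh^3s).
\]
This holds for all $\alpha\in[0,1]$. For every $y>0$ we also have the identity
\begin{equation}\label{eq:KL}
h(\alpha)+(1-\alpha)\ln\cosh\lambda_1=\ln(y+\cosh\lambda_1)-\alpha\ln y-\KL\Big(\alpha\,\Big\|\,\frac y{y+\cosh\lambda_1}\Big).
\end{equation}

If $R\le1/4$, then all $r_i\ge4$, and we use the first split of Lemma~\ref{lem:split}. If $R>1/4$, then all $r_i\in\{2,3,4\}$, and we use the second. In that case $\ell\le(4R-1)\ell_2+(2-4R)\ell_4$, because $\ell_r$ is convex in $1/r$ by H\"older's inequality.

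In both cases $\ell$ is at most an average of functions $\ell_r$ for which $P(r,z_r)$ holds, and the corresponding average of $1/r$ is $R$. The function $x\mapsto\ln(2^{1-x}-1+\cosh\lambda_1)$ is convex. Averaging therefore gives $\ell(\lambda_0)+\ln(z+\cosh\lambda_1)\le\ln(2\cosh^3s)$. By \eqref{eq:KL} with $y=z$ we get $E\le\kappa\alpha$, so
\begin{equation}\label{eq:line}
W(a)\lesssim z^{-a}\qquad\text{for all }a.
\end{equation}

Now suppose that $\cC$ is exceptional and $\alpha\le0.1$. Let $E_r$ denote $E$ with $\ell_r$ in place of $\ell$, so $E\le\mu E_2+(1-\mu)E_4$. By \eqref{eq:KL}, $E_4\le-\alpha\ln z_4\le0.384\alpha$. If $P(2,0.48)$ holds, then $E_2\le-\alpha\ln0.48\le0.734\alpha$. Otherwise $z_2/(z_2+\cosh\lambda_1)\ge0.168$. Since $\KL(0.1\|0.168)>0.018$, we again get $E_2\le0.882\alpha-0.018\le0.734\alpha$. Thus $E\le\kappa_0\alpha$.

The remaining claims follow by duality. Let $\mathcal W(x)=1+\sum_aW(a)x^a$ for $\cC$, and define $\mathcal W^\perp$ likewise for $\cC^\perp$. The MacWilliams identity, averaged over the permutations, reads
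\[
\mathcal W(x)=2^{k-n}(1+x)^n\,\mathcal W^\perp\Big(\frac{1-x}{1+x}\Big).
\]
At $x=2^{1-R}-1$, together with \eqref{eq:line}, it gives $\mathcal W^\perp(2^R-1)=\mathcal W(2^{1-R}-1)\lesssim1$. Both enumerators are increasing. Using the identity again, we find that for either code, with its own $z$ and $\delta$,
\[
W(a)\lesssim e^{-nh(\delta)}(1+x)^nx^{-a}\qquad\text{for all }a\text{ and all }x\in[z,1].
\]
For $\cC^\perp$ the round ends with $A$, so Lemma~\ref{lem:basic}.2 gives $W(a)\le W(\bar a)+W(\bar a+1)$. The choice $x=\max\{z,\alpha/(1-\alpha)\}$ now completes the proof for both codes.
\end{proof}

\subsection{The cost of a round}

For $\alpha,\gamma\in[0,1/2]$, define the cost of moving from weight $\alpha$ to weight $\gamma$ by
\begin{align*}
\Gamma_{AD}(\alpha,\gamma)&=-\max_\beta\{f_A(\alpha,\beta)+f_D(\beta,\gamma)\},\\
\Gamma_{DA}(\alpha,\gamma)&=-\max_\beta\{f_D(\alpha,\beta)+f_A(\beta,\gamma)\}.
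\end{align*}
Both functions are continuous. We write $\Gamma$ for $\Gamma_{AD}$ when discussing $\cC$, and for $\Gamma_{DA}$ when discussing $\cC^\perp$. A function is \emph{unimodal} if it is first nondecreasing and then nonincreasing; either part may be empty.

\begin{lemma}\label{lem:cost}
Both cost functions have the following properties.
\begin{enumerate}
\item $\Gamma(0,\gamma)=0$, and $\Gamma(\alpha,\gamma)>0$ if $\alpha>0$ and $\gamma<1/2$.
\item $\Gamma(\alpha,\gamma)=h(\alpha)-h(\gamma)+\Gamma(\gamma,\alpha)$.
\item $\Gamma$ is nonincreasing in $\gamma$ and nondecreasing in $\alpha$.
\item For $\gamma\in(0,1/2)$, the ratio $\Gamma(\alpha,\gamma)/\alpha$ is unimodal in $\alpha$. It extends to $\alpha=0$, continuously in $(\alpha,\gamma)$, with value $-\frac12\ln(2\gamma)$ for $\Gamma_{AD}$ and $-\ln(4\gamma(1-\gamma))$ for $\Gamma_{DA}$.
\end{enumerate}
\end{lemma}

\begin{proof}
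Part 1 follows from the equality cases in Lemma~\ref{lem:basic}, and part 2 from the definition of $f_D$.

That $\Gamma_{DA}$ is nonincreasing in $\gamma$ follows from Lemma~\ref{lem:basic}.4. For $\Gamma_{AD}$, let $\gamma\le\gamma'$ and let $\beta\le1/2$ be optimal for $\gamma$. If $2\beta(1-\beta)\ge\gamma'$, then $f_D(\beta,\gamma)\le f_D(\beta,\gamma')$ by concavity. Otherwise increase $\beta$ until $2\beta(1-\beta)=\gamma'$. This does not decrease $f_A$, and it makes $f_D(\beta,\gamma')$ zero.

For the remaining claims, we show that $\partial_\alpha\Gamma$ is nonnegative and unimodal, and has the stated limit at $\alpha=0$. This suffices, because $\Gamma(\alpha,\gamma)/\alpha$ is the average of the derivative over $[0,\alpha]$, and the running average of a unimodal function is unimodal.

\emph{The round $AD$.} In terms of the bias $u$ of $\beta$, we must maximize $\psi(u)=3I(u)-J(u,\alpha)-J(u,\gamma)$. We have
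\begin{equation}\label{eq:psi}
\psi'(u)=3\artanh u-\artanh\frac u{1-\alpha}-\artanh\frac u{1-\gamma}
=\sum_{j\text{ odd}}\big(3-(1-\alpha)^{-j}-(1-\gamma)^{-j}\big)\frac{u^j}j .
\end{equation}
The coefficients change sign at most once, from positive to negative, so the same holds for $\psi'$ on $u>0$. Also $\psi'\to-\infty$ at the right end of the domain. Hence the maximizer $u\ge0$ is unique, is continuous in $(\alpha,\gamma)$, and satisfies $\psi'(u)=0$. It is nonincreasing in $\alpha$, since $\psi'$ is.

Let $\tanh\lambda=u/(1-\alpha)$ and $\tanh\lambda'=u/(1-\gamma)$. By the envelope theorem and $\psi'(u)=0$,
\begin{equation}\label{eq:slope}
\partial_\alpha\Gamma_{AD}=\ln\cosh\lambda,\qquad \lambda=3\artanh\big((1-\gamma)\tanh\lambda'\big)-\lambda' .
\end{equation}
The last expression has derivative $3(1-\gamma)/(1+\gamma(2-\gamma)\sinh^2\lambda')-1$, so it is concave in $\lambda'\ge0$. Since $\lambda'$ is monotone in $\alpha$, the quantity $\lambda\ge0$ is unimodal in $\alpha$. At $\alpha=0$ we have $u^2=1-2\gamma$, so $\ln\cosh\lambda=-\frac12\ln(2\gamma)$.

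\emph{The round $DA$.} Let $0<\alpha<1/2$, $u=1-2\alpha=\tanh s$ and $\theta=1-2\gamma$. We must maximize the strictly concave function $h(\beta)-J(u,\beta)-J(\theta,\beta)$, whose derivative runs from $+\infty$ to $-\infty$. At the maximizer,
\[
\frac{1-\beta}\beta=\cosh\lambda\cosh\lambda',\qquad\text{where }\tanh\lambda=\frac u{1-\beta},\quad\tanh\lambda'=\frac\theta{1-\beta}.
\]
Define $x,y>0$ by $\tanh x=1/\cosh\lambda$ and $\tanh y=1/\cosh\lambda'$. Then $1-\beta=\cosh x\cosh y/\cosh(x+y)$, and therefore
\[
u=\frac{\cosh y}{\cosh(x+y)},\qquad\theta=\frac{\cosh x}{\cosh(x+y)}.
\]
We have $e^{-\lambda}=\tanh(x/2)$ and $e^{-2s}=\frac{1-u}{1+u}=\tanh(x/2)\tanh(x/2+y)$. The envelope theorem gives
\[
\partial_\alpha\Gamma_{DA}=2(2s-\lambda)=-2\ln\tanh\Big(\frac x2+y\Big),\qquad \frac x2+y=\arcosh\Big(\frac{\cosh x}\theta\Big)-\frac x2 .
\]
The last expression is convex in $x$, as $\sinh x/\sqrt{\cosh^2x-\theta^2}$ is increasing. Moreover $x$ depends continuously on $\alpha$ and determines it, so $x$ is monotone in $\alpha$. This proves unimodality. As $\alpha\to0$ we have $x\to0$ and $\tanh^2y\to1-\theta^2=4\gamma(1-\gamma)$.
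\end{proof}

\subsection{The cost exceeds the spectral shape}

By unimodality we only need to compare $\Gamma$ and $S$ at a few points. The comparisons are given by the next lemma, which is proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:numbers}
Let $z=e^{h(\delta)}-1$.
\begin{enumerate}
\item If $0<\delta\le\delta_0$, then $4\delta(1-\delta)<z$.
\item If $0.18\le\delta<1/2$, then $2\delta<z^2$.
\item If $\delta_0\le\delta\le0.18$, then $\kappa_0<-\frac12\ln(2\delta)$ and $2\delta-0.05<z^2$.
\item If $\delta_0\le\delta\le0.18$ and $\alpha\le0.1$, then $\partial_\alpha\Gamma_{AD}(\alpha,\delta)\ge-\frac12\ln(2\delta-\alpha)$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:compare}
For every $\eta>0$ there is $\sigma=\sigma(\eta,\rho)>0$ such that, for both codes, all $\alpha\in[0,1/2-\eta]$ and all $\gamma\in[0,1/2]$,
\[
S(\alpha)-\Gamma(\alpha,\gamma)\le-\sigma\alpha+\max\{0,h(\gamma)-h(\delta)\}.
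\]
\end{theorem}

\begin{proof}
It suffices to treat $\gamma=\delta$. Indeed, by Lemma~\ref{lem:cost}, $\Gamma(\alpha,\gamma)$ is nonincreasing in $\gamma$ while $\Gamma(\alpha,\gamma)+h(\gamma)$ is nondecreasing.

For $\alpha_*\le\alpha<1/2$ we have $\Gamma(\alpha,\delta)-S(\alpha)=\Gamma(\delta,\alpha)>0$. In particular, the ratio $\Gamma(\alpha,\delta)/\alpha$ exceeds $\kappa$ at $\alpha=\alpha_*$.

If the code is not exceptional, the ratio also exceeds $\kappa$ at $\alpha=0$, by parts 1 and 2 of Lemma~\ref{lem:numbers}. By unimodality it exceeds $\kappa$ on all of $[0,\alpha_*]$.

If the code is exceptional, parts 3 and 4 show that the ratio is at least $-\frac12\ln(2\delta)>\kappa_0$ on $[0,0.1]$. With Jensen's inequality, they also show that its value at $0.1$ is at least $-\frac12\ln(2\delta-0.05)>\kappa$. By unimodality it exceeds $\kappa$ on $[0.1,\alpha_*]$.

For $\alpha\le1/2-\eta$, each of these is a strict inequality between continuous functions on a compact set of pairs $(\alpha,\delta)$. This gives a uniform $\sigma$.
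\end{proof}

\subsection{Vectors of weight near $n/2$}

Near $n/2$ there is no slack in the exponent, so we need a bound that is accurate up to a constant factor.

\begin{lemma}\label{lem:flat}
Let $0<\eps<1/2$ and $\eta=\eps/10$. If $a,b\ge\eps n$ and one of them is within $\eta n$ of $n/2$, then $p_{AD}(a,b)\le O_\eps(1)\,\nu(b)$.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:pAD} is symmetric in $a$ and $b$, so assume $|b-n/2|\le\eta n$. Let $u$ be the bias of $c/n$. We claim that
\[
p_A(b,c)/\nu(c)\le O_\eps(1)\,e^{3\eta nu^2}.
\]
For $u>1/4$ this follows from parts 1 and 6 of Lemma~\ref{lem:basic}, as $e^{\eta nu^2}$ absorbs the polynomial factor. For $u\le1/4$ we use
\[
\frac{p_A(b,c)}{\nu(c)}\le2^n\,\frac{\binom c{\lfloor b/2\rfloor}\binom{n-c}{\lfloor b/2\rfloor}}{\binom nb\binom nc}.
\]
Every factorial here has argument $\Theta(n)$, so the square-root factors in Stirling's formula cancel up to a constant. What remains is $O(1)\exp\big(n(f_A(\langle b\rangle,c/n)+I(u))\big)$, and Lemma~\ref{lem:basic}.6 gives the claim.

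Now draw $c$ from $p_A(a,\cdot)$. Lemma~\ref{lem:basic}.3 and Hoeffding's inequality for sampling without replacement~\cite{Hoe} give $\Pr[u\ge y+2/n]\le2e^{-ay^2/2}\le2e^{-5\eta ny^2}$. Hence $\E\,e^{3\eta nu^2}=O(1)$, which bounds the sum in \eqref{eq:pAD}.
\end{proof}

\subsection{$(**)$ is as small as for a random code}

\begin{theorem}\label{thm:heavy}
Let $m\ge2$. For both codes and all $w$, the expected number of heavy messages of final weight $w$ is at most $O(1)\,2^{k'}\nu(w)+\negl(n)$.
\end{theorem}

\begin{proof}
Layers preserve $\nu$, so it suffices to treat $m=2$. We begin with a concentration fact. For fixed $\eta>0$, after any given layer,
\begin{equation}\label{eq:conc}
\E\,\#\{\text{messages whose weight differs from $n/2$ by at least }\eta n\}\le2^{k'}e^{-\Omega_\eta(n)}.
\end{equation}
For the outer code this is Hoeffding's inequality, applied to the independent blocks of a random codeword. By \eqref{eq:sphere}, the statement for $\eta/2$ before a layer implies the statement for $\eta$ after it.

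Fix $\eps=\eps(\rho)\in(0,1/2)$ with $h(\eps)\le h(\delta)/2$, and put $\eta=\eps/10$. Let $\eta_0\le\eta$ be a small enough positive constant. We split according to the weight $a$ after the first round.

\emph{Case 1: $|a-n/2|\ge\eta_0n$.} For $\cC$, the terms with $\max\{a,w\}\ge n/2$ contribute $o(2^k\nu(w))$, by \eqref{eq:large} and \eqref{eq:conc}. So for $\cC$ we may assume $a,w<n/2$.

We may also assume $\bar a>L$. For $\cC^\perp$ this holds because the message is heavy. For $\cC$, all blocks have length at least $2$, so $V(b)x^b\le(1+x^2)^{n/2}$ for all $x>0$. This gives $V(b)\lesssim\binom nb^{1/2}$. Also $N(b,c)\le\binom nb^{1/2}\binom nc^{1/2}$. So the expected number of messages of weight $c$ after the first accumulation is $\lesssim\binom nc^{1/2}$. By \eqref{eq:sphere}, those with $\bar c>\Lambda$ and $a\le L$ have expected number $\lesssim(n+1)^L2^{-\Lambda/2}=\negl(n)$.

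Let $(\alpha,\gamma)=(\langle a\rangle,\langle w\rangle)$ for $\cC$, and $(\alpha,\gamma)=(\bar a/n,\bar w/n)$ for $\cC^\perp$. By Theorems~\ref{thm:first} and~\ref{thm:compare}, each remaining $a$ contributes
\[
\lesssim e^{n(S(\alpha)-\Gamma(\alpha,\gamma))}\lesssim e^{-\sigma L}\max\{1,2^{k'}\nu(w)\}.
\]
This is enough, since $e^{-\sigma L}=\negl(n)$.

\emph{Case 2: $|a-n/2|<\eta_0n$.} Here $1/\binom na\lesssim2^{-n}e^{nI(2\eta_0)}$. Let $b$ be the weight after the second derivative. By \eqref{eq:sphere}, the expected number of messages in this case with $b<\eps n$ is
\[
\lesssim e^{n(-h(\delta)+h(\eps)+I(2\eta_0))}=e^{-\Omega(n)}.
\]
So assume $b\ge\eps n$. For $\cC$ we have $b=w$, and Lemma~\ref{lem:flat} bounds the contribution by $O(1)2^{k}\nu(w)$.

For $\cC^\perp$, let $a'$ be the weight after the first derivative. By \eqref{eq:conc} and \eqref{eq:sphere}, the messages with $|a'-n/2|\ge\eta n$ contribute $\lesssim2^{k'}e^{-\Omega_\eta(n)}e^{nI(2\eta_0)}\nu(w)$. This is $o(2^{k'}\nu(w))$ when $\eta_0$ is small. For the other messages, drop the condition on $a$ and apply Lemma~\ref{lem:flat} to the second and third layers. Each message reaches weight $b$ with probability $O(\nu(b))$, and the fourth layer preserves $\nu$. The contribution is again $O(1)2^{k'}\nu(w)$.
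\end{proof}

\section{Bounding $(*)$: light messages}\label{sec:light}

\subsection{The code $\cC$}

When there are blocks of length $2$, the expected number of light messages need not tend to zero, so we keep track of constants. Let $\mu_2=\max\{0,6R-2\}$ be the fraction of coordinates in such blocks. Let $B(c)$ be the expected number of nonzero messages of weight $c$ after the first accumulation. In the next two lemmas,
\[
n^{-1/3}\le x\le1-\Omega(1),\qquad t=\frac x{1-x},\qquad \beta<\frac12\text{ solves }4\beta(1-\beta)=x .
\]

\begin{lemma}\label{lem:gf}
If $2\mu_2t\le0.6$, then
\[
\sum_{\bar c\le\Lambda}B(c)\,x^{\bar c}\le(1+o(1))\big((1-2\mu_2t)^{-1/2}-1\big)+\tilde O(1/n).
\]
\end{lemma}

\begin{proof}
Only outer codewords of weight $a\le2\Lambda+1$ contribute. Since $\sum_c\binom{c-1}{j-1}x^c=t^j$, for such $a$ we have
\[
\sum_cp_A(a,c)x^c\le(1+o(1))\,g(a),\qquad\text{where }g(a)=\frac{a!}{\lfloor a/2\rfloor!}\Big(\frac tn\Big)^{\lceil a/2\rceil}.
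\]
By Lemma~\ref{lem:basic}.2, the sum $\sum_{\bar c\le\Lambda}p_A(a,c)x^{\bar c}$ is then at most $(1+o(1))g(a)$ for even $a$, and $O(g(a)/x)$ for odd $a$.

At most $(\mu_2n/2)^j/j!$ outer codewords consist of exactly $j$ blocks of length $2$. These give the main term, because
\[
\sum_{j\ge1}\frac{(\mu_2n/2)^j}{j!}\,g(2j)=\sum_{j\ge1}\binom{2j}j\Big(\frac{\mu_2t}2\Big)^j=(1-2\mu_2t)^{-1/2}-1 .
\]
Any other codeword also uses longer blocks, of total length $i\ge3$. They can be chosen in at most $n^{\lfloor i/3\rfloor}$ ways, and $g(2j+i)\le g(2j)(3\Lambda)^i(t/n)^{\lceil i/2\rceil}$. After summing over $j\ge0$, these codewords contribute at most
\[
O(1/x)\sum_{i\ge3}(3\Lambda)^i\,t^{\lceil i/2\rceil}\,n^{\lfloor i/3\rfloor-\lceil i/2\rceil}=\tilde O(1/n).
\]
Here we used $t=O(x)$ and $\lceil i/2\rceil-\lfloor i/3\rfloor\ge\max\{1,i/6\}$.
\end{proof}

\begin{lemma}\label{lem:escape}
Apply a $D$-layer and then an $A$-layer to a nonzero vector of weight $c$ with $\bar c\le\Lambda$. The resulting weight $b$ satisfies $\Pr[\bar b\le\beta n]\le(1+o(1))x^{\bar c}$.
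\end{lemma}

\begin{proof}
Let $a\le2\Lambda+1$ be the intermediate weight, and let $X$ be binomial with parameters $a$ and $\beta$. By Lemma~\ref{lem:basic}.3,
\[
\Pr[\bar b\le\beta n\mid a]\le(1+o(1))\big(\Pr[X\ge a/2]+\Pr[X>a/2]\big)\le(1+o(1))\,x^{a/2}.
\]
The first step uses $a^2=o(\beta n)$. For the second, the two probabilities together have $2^a$ elementary terms, each at most $(\beta(1-\beta))^{a/2}$.

Generate the permuted input of $D$ from a constant vector by flipping $\bar c$ distinct random positions, one at a time. A flip raises the weight of the derivative by $2$, unless it is at an end of $[n]$ or next to an earlier flip. That event has conditional probability $O(\Lambda/n)$, and it lowers the weight by at most $2$. Hence
\[
\E\,x^{a/2}\le\Big(x+O\Big(\frac\Lambda{nx}\Big)\Big)^{\bar c}=(1+o(1))\,x^{\bar c}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:light}
For $\cC$ we have $(*)\le0.59$ if $m=2$, and $(*)=\tilde O(1/n)$ if in addition $R\le1/3$. If $m\ge3$, then $(*)=O(n^{-1/3})$.
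\end{theorem}

\begin{proof}
Let $b$ be the weight after the second accumulation. By Lemma~\ref{lem:escape}, the bound of Lemma~\ref{lem:gf} also bounds the expected number of light messages with $\bar b\le\beta n$. At most $(n+1)^{2\Lambda+1}$ messages can be light. So the other light messages contribute $\negl(n)$, provided that $\bar b>\beta n$ leads to final weight at most $\delta n$ with probability $e^{-\Omega(\sqrt n)}$. We choose $x$ so that this holds.

Let $m=2$. It is enough to have $x\ge2\delta+\Omega(1)$. Indeed, Lemma~\ref{lem:basic}.5 and compactness then give $f_D(b/n,\gamma)\le-\Omega(1)$ whenever $\bar b>\beta n$ and $\gamma\le\delta$.

If $\cC$ is not exceptional, then $R<1/3$ and $\mu_2=0$, and we take $x=\delta+1/2$. If it is exceptional, we take $x=e^{-2\kappa_0}$, which is allowed by Lemma~\ref{lem:numbers}.3. By the tangent line at $\mu=1$,
\[
1/t=e^{0.768+0.7\mu}-1\ge3.34-3.04(1-\mu)\ge3.34\mu\ge3.34\mu_2 .
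\]
So $2\mu_2t\le0.6$, and $(*)\le0.4^{-1/2}-1+o(1)<0.59$. If $R\le1/3$, then $\mu_2=0$ and only the term $\tilde O(1/n)$ remains.

Let $m\ge3$, and take $x=n^{-1/3}$. The bound of Lemma~\ref{lem:gf} is then $O(n^{-1/3})$. Suppose $\bar b>\beta n\ge n^{2/3}/4$. By \eqref{eq:sphere}, the second round ends at weight at least $\sqrt n$, except with probability $e^{-\Omega(n^{2/3})}$. Any later round maps a weight $a\ge\sqrt n$ to a weight above $\delta n$, except with probability $e^{-\Omega(\sqrt n)}$. For $a\ge n/2$ this follows from \eqref{eq:large}. For $a<n/2$ it follows from Lemma~\ref{lem:cost}, which gives $\Gamma(\alpha,\gamma)\ge\Gamma(\alpha,\delta)=\Omega(\alpha)$ for $\gamma\le\delta$.
\end{proof}

\subsection{The code $\cC^\perp$}

\begin{theorem}\label{thm:lightdual}
The expected number of light messages of $\cC^\perp$ is $\tilde O(1/n)$.
\end{theorem}

\begin{proof}
Let $V'(b)$ be the number of outer codewords of weight $b$, and let $a$ be the weight after the first derivative. A light message has $a\le2\Lambda+1$.

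Suppose first that $\bar b\ge\Lambda^2$. Consider a vector of independent bits of mean $b/n$ and bias $u$. It has weight exactly $b$ with probability at least $1/(n+1)$. It has even weight in every block with probability at most $((1+u^2)/2)^k\le(1-\bar b/n)^k$. Hence $V'(b)/\binom nb\le(n+1)e^{-\rho\bar b}$. By \eqref{eq:sphere}, these weights contribute $\lesssim(n+1)^{2\Lambda+1}e^{-\rho\Lambda^2}=\negl(n)$.

Now let $\bar b<\Lambda^2$ and $r=\lceil n/k\rceil$. The $\bar b$ minority positions have a prescribed parity in each block. They consist of one position in each block of odd prescribed parity, together with pairs that lie inside blocks. So $V'(b)\le r^{\bar b}n^{\lfloor\bar b/2\rfloor}$. The formula for $N$ gives $a\le2\bar b+1$ and
\[
p_D(b,a)\le2^{\bar b}\,n^{\lfloor a/2\rfloor}\,(\bar b/n)^{\bar b}.
\]
By Lemma~\ref{lem:basic}.3, the accumulation then makes the message light with probability at most $2^{a+1}((\Lambda+1)/n)^{\lceil a/2\rceil}$. For $\bar b\ge1$ the product of these three bounds, summed over $a$, is at most $\Lambda^{O(\bar b)}n^{-\lceil\bar b/2\rceil}$. The sum over $b$ is $\tilde O(1/n)$. Finally, the all-ones vector has $a=1$ and contributes $O(\Lambda/n)$.
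\end{proof}

\section{Application to self-dual codes}\label{sec:selfdual}

We follow the pattern of~\cite{IKOS,DI,BIR}: apply a good encoder, then a sparse random map, then the transposed encoder. Here we make the random map symmetric, which leads to self-duality.

\begin{proof}[Proof of Theorem~\ref{thm:selfdual}]
Let $d=n/2-1$. By Theorem~\ref{thm:informal}, some $G\in\F_2^{2d\times d}$ generates a code of distance at least $\Delta=0.11$ and is computable with $8d$ \xor{} gates. Reversing the wires of this circuit computes $G^\top$ with at most $8d+2d$ gates. Let $e_1,\dots,e_{2d}$ be the standard basis. Let $T$ be the sum of $19d$ independent matrices $e_ie_j^\top+e_je_i^\top$, with $(i,j)$ uniform in $[2d]^2$. The matrix $Q=G^\top TG$ is symmetric and is computable with $8d+38d+10d=56d$ gates.

We claim that $\Pr[Qx=y]\le3\cdot2^{-d}$ for all $x\ne0$ and all $y$. Fix $v\notin\{0,x\}$. Let $q_1\le q_2\le q_3$ be the frequencies of the three nonzero values among the pairs $((Gx)_i,(Gv)_i)$. Any two of them sum to at least $\Delta$. One summand of $T$ adds $1$ to $v^\top Qx$ with probability $p=2(q_1q_2+q_1q_3+q_2q_3)\le2/3$.

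We also have $p\ge3\Delta^2/2$. This is clear if $q_1\ge\Delta/2$. Otherwise $q_2,q_3\ge\Delta-q_1$ gives $p\ge2(\Delta^2-q_1^2)$. Hence
\[
\big|\E(-1)^{v^\top Qx}\big|=|1-2p|^{19d}\le0.9637^{19d}\le2^{-d}.
\]
Fourier inversion gives $\Pr[Qx=y]\le2^{-d}(2+2^d2^{-d})$, as claimed.

For $i\in[d]$, let $g_i,g_i'\in\F_2^n$ be the indicator vectors of $\{2i,\dots,n-1\}$ and $\{2i-1,2i\}$. Among these vectors and the all-ones vector $\mathbf 1$, the only nonzero inner products are $g_i\cdot g_i'=1$. In particular they are linearly independent. Define
\[
\cC=\Big\{x_0\mathbf 1+\sum_{i=1}^d\big(x_ig_i+(Qx)_i\,g_i'\big)\ :\ x_0\in\F_2,\ x\in\F_2^d\Big\}.
\]
This code has dimension $n/2$. The inner product of two codewords is $x^\top Qx'+x'^\top Qx=0$, so $\cC=\cC^\perp$.

A vector other than $0$ and $\mathbf 1$ lies in $\cC$ with probability at most $3\cdot2^{-d}=6\cdot2^{-n/2}$. As in \eqref{eq:volume}, we get $\delta(\cC)>\delta_0$ with probability $1-O(n^{-1/2})$. Each output bit is a prefix sum of $x_0,\dots,x_d$ plus at most one bit of $Qx$. The encoder therefore has at most $56d+d+2d<30n$ gates.
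\end{proof}

\appendix

\section{Deferred proofs}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Compute the entropy of the distribution $(\beta-\frac\alpha2,\frac\alpha2,\frac\alpha2,1-\beta-\frac\alpha2)$ by the chain rule in two ways. This gives
\[
\beta h\Big(1-\frac\alpha{2\beta}\Big)+(1-\beta)h\Big(\frac\alpha{2(1-\beta)}\Big)=h(\alpha)+f_A(\alpha,\beta)=h(\beta)+f_D(\beta,\alpha).
\]
Part 1 follows, since $N(a,c)\le\binom c{\lfloor a/2\rfloor}\binom{n-c}{\lfloor a/2\rfloor}$. Part 5 follows by applying the strict concavity of $h$ to the left side. Parts 2 and 3 can be read off the formula for $N$. Part 4 follows from the expansion
\[
f_A(\alpha,\beta)=-\sum_{j\ge1}\big((1-\alpha)^{1-2j}-1\big)\frac{u^{2j}}{2j(2j-1)} .
\]
For part 6, take $\lambda=2\artanh u$ in \eqref{eq:legendre}. This gives
\[
2I(u)-J(u,\alpha)\le(1-\alpha)\ln(1+u^2)+\alpha\ln(1-u^2)\le(1-2\alpha)u^2.\qedhere
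\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
\emph{Part 1.} Put $x=\cosh^{-2}s$ and $q=1-2^{-1/r}<1/6$. For the split $(s,2s)$, the condition $P(r,z_r)$ reads
\[
g(x):=\tfrac1r\ln(1+x^{r/2})+\ln(1-qx)\le0 .
\]
We have $g(0)=g(1)=0$. The derivative $g'$ has the sign of $x^{r/2-2}\cdot x(1-3qx)-2q$, which is increasing on $[0,1]$. So $g$ first decreases and then increases, and $g\le0$.

\emph{Part 2.} Put $\tau=e^{-2s}$. Suppose first that $\tau\le1/6$. Take $\lambda_0=s+\frac12\ln3$ and $\lambda_1=2s-\frac12\ln3$. With $\xi=\tau/3$, the condition $P(r,y)$ becomes
\[
\big((1+\xi)^r+(4\xi)^{r/2}\big)^{1/r}\,\big(1+2\sqrt3\,y\tau+3\tau^2\big)\le(1+\tau)^3 .
\]
For $r=2$ the first factor is at most $1+3\xi=1+\tau$. The second is at most $(1+\tau)^2$ when $\sqrt3y\le1-\tau$. This holds for all $y\le0.48$, including $y=z_2$. For $r=4$ and $y=z_4$, the first factor is at most $1+\xi+4\xi^2\le1+0.41\tau$, and the second is at most $1+2.37\tau+3\tau^2$. Their product is at most $1+2.78\tau+4\tau^2+1.23\tau^3$. This is at most $(1+\tau)^3$, because $\tau+0.23\tau^2\le0.22$.

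Suppose now that $\tau\ge1/6$. Take $\lambda_0=\lambda_1=3s/2$ and write $\cosh\lambda_1=1+x$. Then $1+x\le(6^{3/4}+6^{-3/4})/2<2.05$. The ratio
\[
\frac{\cosh s-1}x=\Big(\frac{\sinh(s/2)}{\sinh(3s/4)}\Big)^2
\]
is decreasing in $s$. It exceeds $0.4$ at $\tau=1/6$, where $\cosh s=7/\sqrt{24}>1.428$. Hence
\[
2\cosh^3s=(1+x)^2-\tfrac12+\tfrac32\cosh s\ge2+2.6x+x^2 .
\]
For $r=2$, the AM--GM inequality gives
\[
e^{\ell_2(\lambda_0)}(z_2+1+x)=\sqrt{2+2x+x^2}\,(\sqrt2+x)\le2+(1+\sqrt2)x+x^2 .
\]
For $r=4$ we use $1+(1+x)^4\le2(1+x+x^2)^2$ and $2^{-3/4}<0.6$. By AM--GM again,
\[
e^{\ell_4(\lambda_0)}(z_4+1+x)\le2\sqrt{1+x+x^2}\,(1+0.6x)\le2+2.2x+1.36x^2 .
\]
For $0\le x\le1.05$, both bounds are at most $2+2.6x+x^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
\emph{Part 1.} With $y=\ln\frac{1-\delta}\delta$ we have $z''=e^{h(\delta)}(y^2-4\cosh^2(y/2))<0$. So $z$ is concave in $\delta$, and $z/\delta$ is decreasing. This ratio exceeds $4.1$ at $\delta=0.07$, which settles $\delta\le0.07$. At $\delta_0$ it equals $(\sqrt2-1)/\delta_0>3.76>4\cdot0.93$, which settles the rest.

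\emph{Part 2.} Put $y=\sqrt{2\delta}\ge0.6$. The function $h(\delta)-\ln(1+y)$ has second derivative
\[
-\frac1{\delta(1-\delta)}+\frac{1+2y}{y^3(1+y)^2}\le-\frac2{y^2}+\frac1{y^3}<0
\]
with respect to $\delta$. It vanishes at $\delta=1/2$. It is positive at $\delta=0.18$, as $h(0.18)=0.47139\ldots$ and $\ln1.6=0.47000\ldots$. So it is positive on $[0.18,1/2)$, that is, $z>y$.

\emph{Part 3.} Since $\mu=3-4h(\delta)/\ln2$, the quantity $\kappa_0$ is convex in $\delta$. It equals $0.734$ at $\delta_0$ and is below $0.483$ at $0.18$. The convex function $-\frac12\ln(2\delta)$ lies above its tangent at $0.14$. This tangent exceeds $0.743$ at $\delta_0$ and $0.493$ at $0.18$, which proves the first claim.

For the second claim, concavity gives $h(\delta)-h(\delta_0)\ge1.78(\delta-\delta_0)$ on $[\delta_0,0.18]$. The function $x\mapsto(e^x-1)^2$ is convex, with slope $4-2\sqrt2>1.17$ at $x=h(\delta_0)$. Hence
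\[
z^2\ge(\sqrt2-1)^2+2(\delta-\delta_0)>2\delta-0.05 .
\]

\emph{Part 4.} Put $Z=(2\delta-\alpha)(1-\alpha)^2$ and $v=(1-\alpha)^2-Z$. By \eqref{eq:slope}, we must show that the maximizer of $\psi$, with $\gamma=\delta$, is at least $\sqrt v$. We have $v<(1-\alpha)^2$. We also have $v<(1-\delta)^2$, by AM--GM applied to $(1-\alpha)(1-2\delta+\alpha)$. So $\sqrt v$ lies in the domain of $\psi$, and it suffices to show $\psi'(\sqrt v)\ge0$.

By \eqref{eq:psi} and the addition formula for $\tanh$, the number $\psi'(\sqrt v)$ has the sign of
\[
(3+v)\big((1-\alpha)(1-\delta)+v\big)-(2-\alpha-\delta)(1+3v).
\]
Substituting first for $v$ and then for $Z$, this equals
\[
Z\big(Z-\delta(2+\alpha)+2\alpha(1-\alpha)\big)-\alpha^3(2-\alpha-\delta)
=\alpha Z\,(1-5\delta+2\alpha\delta-\alpha^2)-\alpha^3(2-\alpha-\delta).
\]
For $\alpha\le0.1$ the right side is at least $\alpha\big(0.81(2\delta-0.1)(1-5\delta)-0.02\big)$. The concave function $(2\delta-0.1)(1-5\delta)$ takes the values $0.054$ at $\delta=0.11$ and $0.026$ at $\delta=0.18$. Since $0.81\cdot0.026>0.02$, the right side is nonnegative.
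\end{proof}

\end{document}
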